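\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\bk}{bk}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the sharp bound on\\ $K_4$-saturating non-edges in Nosal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a $K_4$-free graph $G$, let $f(G)$ count the non-edges whose addition produces a $K_4$, and let $q(G)$ count the vertices covered by triangles. Li recently proved that if $G$ has $m$ edges and spectral radius $\lambda>\sqrt m$, then $f(G)+\frac12q(G)>\frac19\lambda^2$, and that $\frac19$ is optimal. We give a short proof whose only outside input is the Perron--Frobenius theorem. In particular, it does not need the Balogh--Liu theorem. We insert edge weights into a double count of Zhao, You, Zeng and Zhang, and we read off the weights from one largest book. The same argument gives $f(G)>\frac19\lambda^2-\frac13\lambda-\frac18$ for all such graphs.
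\end{abstract}

\section{Introduction}\label{sec-1}

By Mantel's theorem, an $n$-vertex graph with more than $\lfloor n^2/4\rfloor$ edges contains a triangle. If such a graph is $K_4$-free, then it also has many \emph{$K_4$-saturating} non-edges, meaning non-edges whose addition produces a $K_4$. We denote their number by $f(G)$. Erd\H{o}s and Tuza (see~\cite{Erd1990}) showed that $f(G)=\Omega(n^2)$ for these graphs, and Balogh and Liu~\cite{BL2014} proved that the minimum is $\frac2{33}n^2+O(n)$.

Nosal~\cite{Nosal} found a spectral form of Mantel's theorem: a graph $G$ with $m$ edges contains a triangle whenever its adjacency spectral radius $\lambda(G)$ exceeds $\sqrt m$. Graphs with $\lambda(G)>\sqrt m$ are called \emph{Nosal graphs}~\cite{LLZ2026}. Li~\cite{Li2026} recently solved the Erd\H{o}s--Tuza problem for Nosal graphs. The purpose of this paper is to give a simpler proof of his theorem.

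\subsection{Main results}\label{subsec-1.1}

Write $q(G)$ for the number of vertices covered by the triangles of $G$.

\begin{theorem}[Li {\cite[Theorem 1.1]{Li2026}}]\label{thm-1.1}
Every $K_4$-free Nosal graph $G$ satisfies
\[
 f(G)+\frac12q(G)\ >\ \frac19\lambda(G)^2,
\]
and $1/9$ cannot be replaced by a larger constant.
\end{theorem}

A few more lines turn our proof into a bound on $f(G)$ alone.

\begin{theorem}\label{thm-1.2}
If $G$ is a $K_4$-free Nosal graph with $m$ edges, then
\[
 f(G)\ >\ \frac19\lambda(G)^2-\frac13\lambda(G)-\frac18
 \ >\ \frac m9-\frac{\sqrt m}3-\frac18 .
\]
\end{theorem}

This improves the lower bounds $\frac19\lambda(G)^2-\lambda(G)$ and $\frac19m-\sqrt m$ of~\cite[Theorem 1.3]{Li2026}. When $\lambda(G)$ is sufficiently large, Li~\cite[Theorem 1.4]{Li2026} obtains the bound without the term $-\frac18$ by a further structural analysis. We do not reprove that refinement.

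\subsection{Related work}\label{subsec-1.2}

As in~\cite{Li2026}, the \emph{page} of an edge $uv$ is the set $P_{uv}=N(u)\cap N(v)$, and the \emph{booksize} $\bk(G)$ is the size of a largest page. Balogh and Liu~\cite{BL2014} already counted saturating non-edges inside the pages of a triangle. For extensions of their theorem to larger cliques, see~\cite{HMMY2023,WYZ2026}.

For Nosal graphs, Li, Liu and Zhang~\cite{LLZ2026} proved that $\bk(G)>\frac1{24}\sqrt m$. After improvements in~\cite{ZLL2026,CLT2026}, Zhao, You, Zeng and Zhang~\cite{ZYZZ2026} reached the sharp bound $\bk(G)>\frac13\lambda(G)$. As Li, Liu and Ning~\cite{LLN2026} explain, that proof is a Perron-weighted form of a count due to Khad\v{z}iivanov and Nikiforov~\cite{KN1979} and Bollob\'as and Nikiforov~\cite{BN2005}. Used directly, the booksize bound gives Theorem~\ref{thm-1.1} with $\frac1{18}$ in place of $\frac19$.

The only earlier proof of Theorem~\ref{thm-1.1} that we know is the one in~\cite[Sections 2 and 3]{Li2026}. It applies the Balogh--Liu theorem to a weighted blow-up, derives several estimates around a vertex of largest Perron coordinate, and ends with a constrained polynomial inequality in six variables. Our proof uses none of these steps.

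We do borrow from two sources. Lemma~\ref{lem-2.2} adapts the double count of~\cite[Section 3]{ZYZZ2026}, and identity~\eqref{e-1} is their Lemma~3.1. The extremal graphs are Li's, as are the quantity $2a+d$ below and the Cauchy--Schwarz step applied to it; see his treatment of joins in~\cite[Proposition 2.1]{Li2026}. What we add is the edge weighting, the choice of the weights, and a count over two overlapping pages. Everything we borrow is proved below.

\subsection{Proof overview and organization}\label{subsec-1.3}

\noindent
\textbf{Proof overview.}
Let $A$ be a largest page and let $a=|A|$. Take a triangle with a vertex in $A$. Its two edges at that vertex have pages $B,C$ that are disjoint from $A$ and from each other. Choose the triangle so that the average $d$ of $|B|$ and $|C|$ is largest. If $\lambda<2a+d$, then the theorem follows from the Cauchy--Schwarz inequality.

To approach this bound, we show that for any edge weights $w_e\le1$, some edge $uv$ satisfies
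\[
 \lambda w_{uv}<a+\sum_{x\in P_{uv}}(w_{ux}+w_{vx}).
\]
The constant weight $1$ gives $\lambda<3a$. We do better by lowering the weights of the edges that meet $A$. If $uv$ meets $A$, the result is exactly $\lambda<2a+d$. Otherwise there may be a loss, caused by the vertices of $P_{uv}$ outside $A$. These vertices lie in further saturating pairs, which make up for the loss.

\medskip
\noindent
\textbf{Organization.}
Section~\ref{sec-2} proves the weighted inequality. Section~\ref{sec-3} chooses the weights and deduces the bound in Theorem~\ref{thm-1.1}. Section~\ref{sec-4} proves Theorem~\ref{thm-1.2}, Section~\ref{sec-5} shows that $1/9$ is optimal, and Section~\ref{sec-6} raises a question.

\section{Pages and a weighted book inequality}\label{sec-2}

In Sections~\ref{sec-2}--\ref{sec-4}, the graph $G=(V,E)$ is a $K_4$-free Nosal graph with $m$ edges, not necessarily connected. We put $\lambda=\lambda(G)$ and $a=\bk(G)$. The left side of Theorem~\ref{thm-1.1} is conveniently expressed through the set of ordered pairs
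\[
 \Pi=\bigcup_{e\in E}(P_e\times P_e).
\]

\begin{lemma}\label{lem-2.1}
Pages are independent sets, and two edges of a triangle have disjoint pages. The set $\Pi$ consists of $q(G)$ diagonal pairs and $2f(G)$ off-diagonal pairs.
\end{lemma}

\begin{proof}
A failure of either of the first two claims gives a $K_4$. Next, $(x,x')\in\Pi$ if and only if $N(x)\cap N(x')$ contains an edge. For $x=x'$, this says that $x$ lies in a triangle. For $x\ne x'$, it says that $xx'$ is a saturating non-edge.
\end{proof}

The next lemma is the only step of the lower bound that uses an eigenvector.

\begin{lemma}\label{lem-2.2}
We have $a\ge1$. Moreover, for any real weights $w_e\le1$ $(e\in E)$, there is an edge $uv$ with
\[
 \lambda w_{uv}\ <\ a+\sum_{x\in P_{uv}}(w_{ux}+w_{vx}).
\]
\end{lemma}

\begin{proof}
By the Perron--Frobenius theorem, $\lambda$ has a nonnegative eigenvector $\bm y$. Write $y(U)=\sum_{v\in U}y_v$, so that $y(N(v))=\lambda y_v$, and normalize by $y(V)=1$. For an edge $uv$, put
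\[
 c_{uv}=y(P_{uv}),\qquad
 z_{uv}=y\bigl(V\setminus(N(u)\cup N(v))\bigr).
\]
Inclusion--exclusion gives $c_{uv}-z_{uv}=\lambda(y_u+y_v)-1$. Also
\[
 \sum_{uv\in E}(y_u+y_v)=\sum_{v\in V}y(N(v))=\lambda.
\]
Hence
\begin{equation}\label{e-1}
 \sum_{e\in E}c_e-\sum_{e\in E}z_e=\lambda^2-m>0.
\end{equation}
In particular, some page is nonempty, so $a\ge1$.

Let $x\in P_{uv}$. The set $N(x)$ consists of the disjoint pages $P_{ux}$ and $P_{vx}$, together with vertices adjacent to neither $u$ nor $v$. Therefore
\[
 0\le\lambda y_x-c_{ux}-c_{vx}\le z_{uv}.
\]
Write $e'\sim e$ if $e$ and $e'$ are distinct edges of a common triangle. Summing over the at most $a$ vertices $x\in P_e$, we get
\[
 0\le\lambda c_e-\sum_{e'\sim e}c_{e'}\le az_e
 \qquad\text{for every }e\in E.
\]
The middle term is nonnegative, so it is still at most $az_e$ after multiplication by $w_e\le1$. Now sum over $e$. The symmetry of $\sim$ and~\eqref{e-1} give
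\[
 \sum_{e\in E}c_e\Bigl(\lambda w_e-\sum_{e'\sim e}w_{e'}\Bigr)
 =\sum_{e\in E}w_e\Bigl(\lambda c_e-\sum_{e'\sim e}c_{e'}\Bigr)
 \le a\sum_{e\in E}z_e<a\sum_{e\in E}c_e .
\]
As all $c_e$ are nonnegative, some edge $e$ has $\lambda w_e-\sum_{e'\sim e}w_{e'}<a$.
\end{proof}

\section{Weights from a largest page}\label{sec-3}

Fix a page $A$ of size $a$. Among all triangles $xuv$ with $x\in A$, choose one that maximizes $|P_{xu}|+|P_{xv}|$, and put
\[
 B=P_{xu},\qquad C=P_{xv},\qquad d=\frac{|B|+|C|}2 .
\]
Since $A$ is independent and $B,C\subseteq N(x)$, Lemma~\ref{lem-2.1} shows that $A,B,C$ are pairwise disjoint.

\begin{lemma}\label{lem-3.1}
There is a page $P$ for which $s=|P\cap A|$ and $t=|P\setminus A|$ satisfy
\[
 \lambda<a+s\Bigl(1+\frac da\Bigr)+2t .
\]
\end{lemma}

\begin{proof}
Put $\ell=2a+d$ and, for $p\ge0$,
\[
 \varphi(p)=\frac{a+p\ell/a}{\ell+p}
 =\frac\ell a-\frac{\ell^2-a^2}{a(\ell+p)} .
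\]
This function is increasing and concave, with $\varphi(a)=1$ and $2\varphi(d)=1+d/a$. Define
\[
 w_e=\begin{cases}
 \varphi(|P_e|)&\text{if $e$ has an endpoint in $A$},\\
 1&\text{otherwise}.
 \end{cases}
\]
All weights are at most $1$. A triangle that meets $A$ has exactly one vertex in $A$. By concavity and the choice of $d$, its two edges at that vertex have total weight at most $2\varphi(d)=1+d/a$. So the whole triangle has weight at most $2+d/a=\ell/a$.

Let $e$ be the edge given by Lemma~\ref{lem-2.2}. Suppose first that $e$ meets $A$, and put $p=|P_e|$. All $p$ triangles on $e$ meet $A$, so
\[
 \lambda w_e<a+p\Bigl(\frac\ell a-w_e\Bigr)=\ell w_e,
\]
where the equality is the definition of $w_e=\varphi(p)$. As $w_e>0$, we get $\lambda<2a+d$, which is the assertion for $P=A$.

Suppose now that $e$ misses $A$, so that $w_e=1$, and take $P=P_e$. In the sum of Lemma~\ref{lem-2.2}, a vertex of $P\cap A$ contributes at most $1+d/a$, and a vertex of $P\setminus A$ contributes at most $2$. The assertion follows.
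\end{proof}

We compare this bound with a count of pairs by means of the following inequality.

\begin{lemma}\label{lem-3.2}
Let $a>0$ and $d,s,t\ge0$ satisfy $s+t\le a$, and put $L=a+s(1+d/a)+2t$. Then
\[
 L^2\le\frac92\bigl(a^2+2st+\max\{2d^2,t^2\}\bigr).
\]
\end{lemma}

\begin{proof}
If $t\le d$, put $X=a+st/(2a)$, so that $X^2\le a^2+2st$. Then
\begin{equation}\label{e-2}
 L\le2a+t+\frac{sd}a=2X+d-\frac{(a-s)(d-t)}a\le2X+d,
\end{equation}
and $(2X+d)^2\le\frac92(X^2+2d^2)$ by the Cauchy--Schwarz inequality.

If $t>d$, put $\xi=(2st+t^2)/a^2$, so that $0\le\xi\le1$. Then
\begin{equation}\label{e-3}
 L\le a+s+\frac{st}a+2t=(2+\xi)a-\frac{(a-t)(a-s-t)}a\le(2+\xi)a,
\end{equation}
and $(2+\xi)^2\le4+5\xi\le\frac92(1+\xi)$.
\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{thm-1.1}]
Take $P,s,t$ from Lemma~\ref{lem-3.1}, and note that $s+t=|P|\le a$. Sort the pairs of $\Pi$ by their number of entries in $A$.
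\begin{itemize}
\item There are $a^2$ pairs with both entries in $A$.
\item The page $P$ supplies $2st$ pairs with exactly one entry in $A$.
\item The pages $B$ and $C$ supply $|B|^2+|C|^2\ge2d^2$ pairs with no entry in $A$. Alternatively, $P$ supplies $t^2$ such pairs.
\end{itemize}
By Lemmas~\ref{lem-2.1}, \ref{lem-3.2} and~\ref{lem-3.1},
\[
 2f(G)+q(G)=|\Pi|\ge a^2+2st+\max\{2d^2,t^2\}
 \ge\frac29L^2>\frac29\lambda^2. \qedhere
\]
\end{proof}

\section{The linear term}\label{sec-4}

To bound $f(G)$ alone, we remove the diagonal pairs from the count above.

\begin{proof}[Proof of Theorem~\ref{thm-1.2}]
Keep the notation of Section~\ref{sec-3}. We first find real numbers $X,D$ with
\begin{equation}\label{e-4}
 \lambda<2X+D,\qquad 2f(G)\ge(X^2+2D^2)-(X+2D).
\end{equation}

If $t\le d$, take $X=a+st/(2a)$ and $D=d$. The first inequality follows from Lemma~\ref{lem-3.1} and~\eqref{e-2}. Counting off-diagonal pairs gives
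\[
 2f(G)\ge(a^2+2st+2d^2)-(a+2d).
\]
This implies the second inequality, because $X^2\le a^2+2st$ and $X\ge a$.

If $t>d$, take $X=(5+3\xi)a/6$ and $D=a/3$. Then $2X+D=(2+\xi)a$, so the first inequality follows from Lemma~\ref{lem-3.1} and~\eqref{e-3}. This time the count gives $2f(G)\ge(1+\xi)a^2-(a+t)$. The second inequality follows from
\begin{align*}
 X^2+2D^2&=(1+\xi)a^2-\frac{(1-\xi)(1+3\xi)}{12}\,a^2\le(1+\xi)a^2,\\
 X+2D&=\frac{3+\xi}2\,a\ge a+\frac{a^2+t^2}{2a}\ge a+t .
\end{align*}

Since $G$ has a triangle, $\lambda>\sqrt m\ge\sqrt3>\frac32$. By~\eqref{e-4} and the Cauchy--Schwarz inequality,
\[
 2f(G)+\frac34\ge\Bigl(X-\frac12\Bigr)^2+2\Bigl(D-\frac12\Bigr)^2
 \ge\frac29\Bigl(2X+D-\frac32\Bigr)^2
 >\frac29\Bigl(\lambda-\frac32\Bigr)^2 .
\]
Expanding the last square proves the first bound. The second holds because $x^2/9-x/3$ is increasing for $x\ge\frac32$.
\end{proof}

\section{The extremal family}\label{sec-5}

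For completeness, we check sharpness on the graphs of~\cite[Section 5.2]{Li2026}.

\begin{proof}[Proof of the sharpness in Theorem~\ref{thm-1.1}]
For $k\ge1$, take disjoint independent sets $A,B,C,Z$ of sizes $4k$, $k$, $k$ and $18k-1$. Let $G_k$ have all edges between $A$ and $U=B\cup C\cup Z$, and all edges between $B$ and $C$. This graph is connected and $3$-colorable, hence $K_4$-free. It has $m=4k|U|+k^2=81k^2-4k$ edges. Its nonempty pages are $A$, $B$ and $C$, so $2f(G_k)+q(G_k)=18k^2$.

Put $\lambda=\lambda(G_k)$. By symmetry, the positive eigenvector $\bm y$ can be scaled to equal $1$ on $A$ and some $\beta>0$ on $B\cup C$. The eigenvalue equation on $A$ reads $y(U)=\lambda$. The equation on $B$ and the sum of the equations over $U$ give
\[
 \lambda=k+\frac{4k}\beta,\qquad
 \lambda^2=4k|U|+2k^2\beta=m+(2\beta-1)k^2 .
\]
If $\beta\le\frac12$, these yield both $\lambda\ge9k$ and $\lambda^2\le m<81k^2$, which is impossible. So $\beta>\frac12$, and $G_k$ is a Nosal graph. Finally,
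\[
 \frac{f(G_k)+\frac12q(G_k)}{\lambda^2}<\frac{9k^2}{81k^2-4k},
\]
and the right side tends to $\frac19$ as $k\to\infty$.
\end{proof}

\section{Concluding remarks}\label{sec-6}

Our proof counts pairs in at most four pages $A,B,C,P$, and these need not belong to a single triangle. This suggests a local question.

\medskip
\noindent
\textbf{The pages of one triangle.}
Must every $K_4$-free Nosal graph $G$ contain a triangle whose page sizes $p_1\ge p_2\ge p_3$ satisfy
\[
 4p_1+p_2+p_3>2\lambda(G)\,?
\]
By~\cite[Proposition 2.1]{Li2026}, the answer is yes when $G$ is the join of an independent set and a triangle-free graph. A positive answer in general would imply both the bound in Theorem~\ref{thm-1.1} and the $K_4$-free case of $\bk(G)>\frac13\lambda(G)$. Our argument does not settle this question.

\begin{thebibliography}{99}

\bibitem{BL2014}
J. Balogh, H. Liu, On the number of $K_4$-saturating edges, \emph{J. Combin. Theory Ser. B} 109 (2014) 250--257.

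\bibitem{BN2005}
B. Bollob\'as, V. Nikiforov, Books in graphs, \emph{European J. Combin.} 26 (2005) 259--270.

\bibitem{CLT2026}
H. Chen, Y. Li, Q. Tang, Supersaturation in Nosal graphs: Triangles and books, arXiv:2607.16746 (2026).

\bibitem{Erd1990}
P. Erd\H{o}s, Some of my old and new combinatorial problems, in: \emph{Paths, Flows, and VLSI-Layout} (Bonn, 1988), Springer, Berlin, 1990.

\bibitem{HMMY2023}
J. He, F. Ma, J. Ma, X. Ye, The minimum number of clique-saturating edges, \emph{J. Combin. Theory Ser. B} 160 (2023) 144--162.

\bibitem{KN1979}
N. Khad\v{z}iivanov, V. Nikiforov, Solution of a problem of P. Erd\H{o}s about the maximum number of triangles with a common edge in a graph, \emph{C. R. Acad. Bulgare Sci.} 32 (1979) 1315--1318.

\bibitem{Li2026}
Y. Li, Counting $K_4$-saturating non-edges in Nosal graphs, arXiv:2611.13847 (2026).

\bibitem{LLZ2026}
Y. Li, H. Liu, S. Zhang, More on Nosal's spectral theorem: Books and $4$-cycles, \emph{J. Combin. Theory Ser. B} 179 (2026) 219--249.

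\bibitem{LLN2026}
Y. Li, L. Liu, B. Ning, The spectral Erd\H{o}s book theorem: sharp bounds and stability, arXiv:2609.20225 (2026).

\bibitem{Nosal}
E. Nosal, \emph{Eigenvalues of graphs}, Master's thesis, University of Calgary, 1970.

\bibitem{WYZ2026}
X. Wang, J. Yang, R. Zheng, Clique-saturating non-edges throughout the Tur\'an range, arXiv:2608.25831 (2026).

\bibitem{ZLL2026}
M. Zhai, R. Li, Z. Lou, Advances on two spectral conjectures regarding booksize of graphs, arXiv:2601.10163 (2026).

\bibitem{ZYZZ2026}
X. Zhao, L. You, J. Zeng, X. Zhang, Two problems on booksize and triangular edges in Nosal graphs, arXiv:2607.15071 (2026).

\end{thebibliography}

\end{document}
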